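# Minimising Weighted Automata in Matrix Multiplication Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a weighted automaton with $n$ states over a field and a fixed alphabet can be minimised by a Las Vegas algorithm in $\tilde O(n^\omega)$ field operations, where $\omega$ is an exponent for matrix multiplication. The classical bound is $O(n^3)$. A further improvement of the exponent would improve the exponent for matrix rank. Equivalence of automata with $m$ transitions can be tested in $\tilde O(m+n^\omega)$ operations, for any alphabet.

Both results rest on a property of matrix algebras. Any generating set can be extended, using $O(\log^2 n)$ matrix multiplications, so that products of $O(\log n)$ generators span the algebra. As a further application, we decide whether a deterministic automaton with $\sigma$ letters is synchronising in randomised time $\tilde O(\sigma n+n^\omega)$. For large alphabets this improves on the known bound $O(\sigma n^2)$.

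## 1. Introduction

Weighted automata over a field [Sch61] are a common generalisation of probabilistic automata, hidden Markov models and unambiguous automata. Their two basic algorithmic problems are to decide equivalence and to compute a smallest equivalent automaton. For $n$ states and $\sigma$ letters, both can be solved in $O(\sigma n^3)$ field operations [CC80, CMR07]; see also [Tze92]. Kiefer, Murawski, Ouaknine, Wachter and Worrell [KMO+13] test equivalence in $O(nm)$ operations by randomisation, where $m$ is the number of transitions. For dense automata this is again cubic.

The classical algorithms compute the *forward space*, which is spanned by the vectors that words produce from the initial vector. They apply the letters to the vectors found so far until nothing new appears. The dual procedure refines a subspace until it becomes the largest linear bisimulation [Bor09]. There can be about $n$ rounds, each with a matrix-vector product that depends on the previous round. Therefore fast matrix multiplication does not apply directly.

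This paper addresses the question whether the cubic cost is necessary. For one letter it is not, since Keller-Gehrig [Kel85] obtains $O(n^\omega\log n)$ by repeated squaring. His method extends to commuting matrices [NS20]. To our knowledge, no bound $O(n^{3-\varepsilon})$ was known for two arbitrary letters, either for minimisation or for equivalence.

We show that any fixed number of letters costs only logarithmic factors more than one letter. Minimisation takes $O(n^\omega(\sigma\log n+\log^3 n))$ expected operations, and equivalence can be tested with one-sided error in $O((m+n^\omega)\log^2 n)$ operations. Small finite fields cost an additional factor $O(\log^2 n)$. Conversely, minimisation over three letters is at least as hard as computing the rank of a matrix.

Our approach is to add $O(\log^2 n)$ new letters, called *shortcuts*. They belong to the algebra generated by the original letters, so they leave the forward space unchanged. With the shortcuts present, the classical procedure ends after $O(\log n)$ rounds.

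The main tool is *rank concentration*, introduced for polynomial identity testing by Agrawal, Saha and Saxena [ASS13]. Our Lemma 4.2 is a version of it, and its proof uses the downward closure argument behind the cone-closed bases of Forbes, Ghosh and Saxena [FGS18]. Preserving a span of matrix products while doubling their length is also the scheme of Forbes and Shpilka [FS13]. What we add is a way to feed the generic products back into the generating set, so that each doubling takes only $O(\log n)$ multiplications. The outcome resembles the reachability lemma of Babai and Szemerédi for finite groups [BS84]. Klep and Špenko [KŠ16] prove that products of logarithmic length suffice for *generic* generators, whereas our generators are arbitrary.

Forward spaces also determine whether a deterministic automaton is synchronising [BS16]. The best known algorithm for this problem takes $O(\sigma n^2)$ time [Epp90], and Szykuła [Szy26] asks whether that is optimal. We obtain $\tilde O(\sigma n+n^\omega)$. This is polynomially faster for $\sigma\ge n^{\omega-2+\varepsilon}$, and nearly linear in the input size for $\sigma\ge n^{\omega-1}$. It does not answer Szykuła's question for a fixed alphabet.

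Section 2 fixes notation, and Section 3 recalls the one-letter algorithm. Shortcuts are constructed in Section 4 and applied to minimisation and equivalence in Section 5. Section 6 treats large alphabets and Section 7 synchronisation. Section 8 lists the questions that remain.

## 2. Preliminaries

Throughout, $F$ is a field and logarithms have base 2. The notation $\tilde O$ hides factors that are polylogarithmic in the input size.

**Definition 2.1.** A *weighted automaton* with $n$ states over an alphabet $\Sigma$ consists of a row vector $\alpha\in F^{1\times n}$, matrices $M_a\in F^{n\times n}$ for $a\in\Sigma$, and a column vector $\eta\in F^{n\times 1}$. For a word $u=a_1\cdots a_\ell$ let $M_u=M_{a_1}\cdots M_{a_\ell}$. The automaton computes the function $f(u)=\alpha M_u\eta$. Two automata are *equivalent* iff they compute the same function. An automaton is *minimal* iff no equivalent automaton has fewer states.

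We write $\sigma=|\Sigma|$. The matrices are given by lists of their non-zero entries, and $m$ is the total number of these entries. We assume $n\ge2$ and that no $M_a$ is zero, so $\sigma\le m$.

The *Hankel matrix* of $f$ has entry $f(uv)$ in row $u$ and column $v$. Since $f(uv)=(\alpha M_u)(M_v\eta)$, its rank is at most the number of states of any automaton for $f$.

For linear spaces $\mathcal S,\mathcal T$ of matrices, $\mathcal S\mathcal T$ denotes the span of all products $ST$ with $S\in\mathcal S$ and $T\in\mathcal T$. Powers $\mathcal S^j$, and products $V\mathcal S$ with a space $V$ of row vectors, are defined likewise. For an automaton we put
$$\mathcal S_0=\operatorname{span}(\{I\}\cup\{M_a\mid a\in\Sigma\}),\qquad \mathcal A=\operatorname{span}\{M_u\mid u\in\Sigma^*\}.$$
We call $\mathcal A$ the *algebra* of the automaton and $\alpha\mathcal A$ its *forward space*. The chain $\mathcal S_0\subseteq\mathcal S_0^2\subseteq\cdots$ is constant once two consecutive terms agree. Hence $\mathcal S_0^j=\mathcal A$ for $j\ge n^2$. In the same way, $\alpha\mathcal A=\alpha\mathcal S_0^{n-1}$.

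We fix a constant $\omega>2$ such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ field operations. One may take $\omega=2.372$ [ADV+25]. We use two standard facts.

- Inverses, kernels and reduced row echelon forms of matrices with $O(n)$ rows and columns can be computed in $O(n^\omega)$ operations [BCS97, Chapter 16]. In particular, a basis of a sum of $s$ subspaces of $F^{1\times n}$ costs $O(sn^\omega)$.
- A non-zero polynomial of total degree $d$ vanishes with probability at most $d/|\Omega|$ when its variables are drawn independently and uniformly from a finite set $\Omega\subseteq F$ [Sch80]. This is the Schwartz–Zippel lemma.

All random field elements are drawn from a fixed set $\Omega\subseteq F$ with $|\Omega|\ge300n^5$, and a draw counts as one operation. If $F$ is too small, we work in an extension of degree $O(\log n)$, which multiplies the stated costs by $O(\log^2n)$. The forward space over the extension is spanned by the same vectors $\alpha M_u$. Its reduced echelon basis is unique, and therefore has entries in $F$.

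## 3. Keller-Gehrig's algorithm

Suppose there is one letter, with matrix $M$. Let $V_0=\operatorname{span}\{\alpha\}$ and $V_{j+1}=V_j+V_jM^{2^j}$. Then $V_j$ is spanned by the vectors $\alpha M^i$ with $i<2^j$. So the forward space is reached after $\lceil\log n\rceil$ steps of cost $O(n^\omega)$ each [Kel85].

The method works because there is only one word of each length. With two letters, the products of length $2^j$ can span a space of dimension $n^2$, which is too large to maintain. One might try to replace the letters by a single random linear combination, but this loses information.

**Example.** Take four states, with initial state 1 and final state 4. The transitions $1\xrightarrow{a}2$, $1\xrightarrow{b}3$ and $2\xrightarrow{b}4$ have weight $1$, and $3\xrightarrow{a}4$ has weight $-1$. Then $f(ab)=1$ and $f(ba)=-1$, and $f$ vanishes elsewhere. Yet $\alpha(xM_a+yM_b)^j\eta=0$ for all $x,y\in F$ and all $j$.

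Using an independent combination at every position avoids such cancellation, as in [KMO+13]. However, the two halves of a product are then different, and nothing can be squared. In the next section we show that logarithmically many independent random matrices per doubling are enough.

## 4. Products of length $O(\log n)$ suffice with shortcuts

Put $r=\lfloor 2\log n\rfloor$, so that $2^r\le n^2<2^{r+1}$. We first show that a power of a matrix space is spanned by products in which all but $r$ factors have fixed generic values.

**Definition 4.1.** Let $\mathcal T\subseteq F^{n\times n}$ be a subspace. Let $P(x)$ be a polynomial in a tuple $x$ of commuting variables, whose coefficients are matrices that span $\mathcal T$. Let $x_1,\dots,x_g$ be disjoint copies of $x$, and let $K=F(x_1,\dots,x_g)$.

For $J\subseteq\{1,\dots,g\}$, a *$J$-product* is a matrix $Y_1\cdots Y_g$ with $Y_i\in\mathcal T$ for $i\in J$ and $Y_i=P(x_i)$ for $i\notin J$. The $K$-span of the $J$-products is denoted by $E_J$.

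Each $P(x_i)$ is a $K$-linear combination of elements of $\mathcal T$. Hence $J\subseteq J'$ implies $E_J\subseteq E_{J'}$. The largest of these spaces, $E_{\{1,\dots,g\}}$, is the $K$-span of $\mathcal T^g$.

**Lemma 4.2.** The $J$-products with $|J|\le r$ span $E_{\{1,\dots,g\}}$.

*Proof.* Order the subsets of $\{1,\dots,g\}$ by the value $\sum_{i\in J}2^i$. Call $J$ *redundant* iff $E_J\subseteq\sum_{J'<J}E_{J'}$. We claim that if $J$ is redundant and $i\notin J$, then $J\cup\{i\}$ is redundant.

Let $U=\sum_{J'<J}E_{J'\cup\{i\}}$. Since $J$ is redundant, $E_J\subseteq U$. Let $K_0$ be the subfield of $K$ generated over $F$ by the $x_j$ with $j\ne i$. The space $U$ is spanned by matrices over $K_0$. It is therefore the common kernel of a set of linear forms with coefficients in $K_0$.

Let $\lambda$ be one of these forms. Write $P(x_i)=\sum_\nu x_i^\nu P_\nu$, with distinct monomials $x_i^\nu$. A $J$-product has the form $LP(x_i)R$, where $L$ and $R$ are matrices over $K_0$. It lies in $U$, so
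$$0=\lambda(LP(x_i)R)=\sum_\nu x_i^\nu\,\lambda(LP_\nu R).$$
The monomials are linearly independent over $K_0$. Hence $\lambda(LP_\nu R)=0$ for every $\nu$. As the $P_\nu$ span $\mathcal T$, we obtain $LYR\in U$ for all $Y\in\mathcal T$. Thus $E_{J\cup\{i\}}\subseteq U$. Moreover, $J'<J$ and $i\notin J$ imply $J'\cup\{i\}<J\cup\{i\}$. This proves the claim.

Now add up the spaces $E_J$ in increasing order of $J$. The dimension grows exactly at the non-redundant sets. So there are at most $n^2$ such sets, and their spaces together span $E_{\{1,\dots,g\}}$. By the claim, every subset of a non-redundant set $J$ is non-redundant. Therefore $2^{|J|}\le n^2$, that is, $|J|\le r$. ∎

We apply the lemma to blocks of four factors. A block that has received a fixed value can be multiplied out in advance, and then counts as one factor. Put $N=6r$.

**Definition 4.3.** Let $\mathcal S\ni I$ be a matrix space with spanning list $G_1,\dots,G_s$. A *random element* of $\mathcal S$ is a combination $\sum_jc_jG_j$ with independent random coefficients from $\Omega$. A *shortcut* for $\mathcal S$ is a product of four independent random elements of $\mathcal S$. A *round* appends $3r$ independent shortcuts for $\mathcal S$ to the list.

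**Lemma 4.4.** Let $\mathcal S'$ be the span of the list after one round. With probability at least $1-12rn^2/|\Omega|$, we have $\mathcal S^{2N}\subseteq(\mathcal S')^N$.

*Proof.* In Definition 4.1 take $\mathcal T=\mathcal S^4$, $g=3r$ and
$$P(x)=\prod_{t=1}^4\Bigl(\sum_{j=1}^s x_{t,j}G_j\Bigr).$$
The coefficients of $P$ are the products $G_{j_1}G_{j_2}G_{j_3}G_{j_4}$, which span $\mathcal T$. Furthermore, $\mathcal T^g=\mathcal S^{2N}$. Let $e\le n^2$ be the dimension of this space. It is also the dimension of $E_{\{1,\dots,g\}}$ over $K$.

By Lemma 4.2 there are $e$ matrices, linearly independent over $K$, each of which is a $J$-product for some $J$ with $|J|\le r$. Write them as the rows of an $e\times n^2$ matrix. Its entries are polynomials of degree at most $4g=12r$. So it has a non-zero $e\times e$ minor of degree at most $12rn^2$.

A round substitutes random values for $x_1,\dots,x_g$, and its shortcuts are the resulting values of the $P(x_i)$. With the stated probability the minor remains non-zero. In that case the $e$ products become linearly independent elements of $\mathcal S^{2N}$, and hence a basis of it.

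After the substitution, a $J$-product has $|J|$ factors in $\mathcal S^4$ and $g-|J|$ factors that are shortcuts. We have
$$4|J|+(g-|J|)\le 3r+3r=N.$$
Since $I\in\mathcal S\subseteq\mathcal S'$, every element of this basis lies in $(\mathcal S')^N$. ∎

Each round thus doubles the length of the words that $N$ factors can express.

**Theorem 4.5.** In $O((m+n^\omega)\log^2n)$ operations one can compute $k=O(\log^2n)$ matrices $P_1,\dots,P_k\in\mathcal A$ with the following property. With probability at least $1-1/(4n)$, the space $\widehat{\mathcal S}=\mathcal S_0+\operatorname{span}\{P_1,\dots,P_k\}$ satisfies $\widehat{\mathcal S}^N=\mathcal A$.

*Proof.* Start with the list consisting of $I$ and the $M_a$, and perform $r+1$ rounds. This produces $k=3r(r+1)$ shortcuts. Let $\mathcal S_j$ be the span after round $j$. We always have $\mathcal S_j\subseteq\mathcal A$.

By Lemma 4.4, applied conditionally on the earlier rounds, the inclusions $\mathcal S_j^{2N}\subseteq\mathcal S_{j+1}^N$ all hold, except with probability at most
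$$\frac{12r(r+1)n^2}{|\Omega|}\le\frac{72n^4}{300n^5}\le\frac1{4n}.$$
Assume that they hold. Then $\mathcal S_0^{2^jN}\subseteq\mathcal S_j^N$ by induction on $j$, because
$$\mathcal S_0^{2^{j+1}N}=\bigl(\mathcal S_0^{2^jN}\bigr)^2\subseteq\mathcal S_j^{2N}\subseteq\mathcal S_{j+1}^N.$$
For $j=r+1$ we have $2^j>n^2$, which gives $\mathcal A\subseteq\widehat{\mathcal S}^N$.

A random element costs $O(m+kn^2)$ operations. A shortcut requires four random elements and three matrix products. As $kn^2=O(n^\omega)$, the total is $O(k(m+n^\omega))$. ∎

## 5. Minimisation and equivalence in $\tilde O(n^\omega)$

We now run the classical procedure with the shortcuts as additional letters.

**Lemma 5.1.** The reduced echelon basis of the forward space can be computed by a Las Vegas algorithm in $O(n^\omega(\sigma\log n+\log^3n))$ expected operations.

*Pro.* Compute $\widehat{\mathcal S}$ by Theorem 4.5. Put $V_0=\operatorname{span}\{\alpha\}$ and
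$$V_{i+1}=V_i\widehat{\mathcal S}=V_i\mathcal S_0+\sum_{j=1}^kV_iP_j\qquad(0\le i<N).\tag{1}$$
Each step costs $O((\sigma+k)n^\omega)$. Since $m\le\sigma n^2$, the construction of the shortcuts is also within the stated bound.

We always have $\alpha\in V_N\subseteq\alpha\mathcal A$. So $V_N=\alpha\mathcal A$ iff $V_NM_a\subseteq V_N$ for all $a$. We check this in $O(\sigma n^\omega)$ operations, and start again if the check fails. By Theorem 4.5 the expected number of attempts is bounded by a constant. ∎

The passage from forward spaces to minimal automata is due to Schützenberger [Sch61]. We include it in order to account for its cost.

**Theorem 5.2.** A minimal automaton equivalent to a given weighted automaton can be computed by a Las Vegas algorithm in $O(n^\omega(\sigma\log n+\log^3n))$ expected field operations.

*Proof.* Let $B\in F^{d\times n}$ be the reduced echelon basis of the forward space, and let $R\in F^{n\times d}$ select its pivot columns. Then $vRB=v$ for every $v$ in the forward space. Define
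$$\alpha'=\alpha R,\qquad M'_a=BM_aR,\qquad\eta'=B\eta.$$
We have $\alpha'B=\alpha$ and $M'_aB=BM_a$. Hence $\alpha'M'_uB=\alpha M_u$ for every word $u$. So the new automaton is equivalent to the old one, and the vectors $\alpha'M'_u$ span $F^{1\times d}$.

Next apply the same construction to the transposed automaton. It yields $C\in F^{d\times e}$, whose columns form a basis of $\operatorname{span}\{M'_u\eta'\mid u\in\Sigma^*\}$. It also yields an equivalent automaton with $e$ states that satisfies
$$\alpha''=\alpha'C,\qquad CM''_a=M'_aC,\qquad C\eta''=\eta'.$$
The vectors $M''_u\eta''$ span $F^{e\times1}$. The vectors $\alpha''M''_u=\alpha'M'_uC$ span $F^{1\times e}$, because $C$ has rank $e$. So the Hankel matrix has rank $e$, and the automaton is minimal.

Besides two applications of Lemma 5.1, we have used $O(\sigma)$ matrix products. ∎

For equivalence no basis is needed, and the alphabet enters only through $m$.

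**Theorem 5.3.** Equivalence of two weighted automata with $n$ states and $m$ transitions in total can be tested in $O((m+n^\omega)\log^2n)$ field operations. Equivalent automata are always accepted. Inequivalent automata are rejected with probability at least $1-1/(2n)$.

*Proof.* Take the disjoint union of the automata, and negate the final vector of the second. The automata are equivalent iff $\alpha\mathcal A\eta=\{0\}$ holds for the union. Compute $\widehat{\mathcal S}$, draw independent random elements $Q_1,\dots,Q_N$ of it, and accept iff $\alpha Q_1\cdots Q_N\eta=0$.

The product $Q_1\cdots Q_N$ lies in $\mathcal A$, so equivalent automata are accepted. Suppose that the automata are inequivalent and that $\widehat{\mathcal S}^N=\mathcal A$. Then $\alpha Q_1\cdots Q_N\eta$ is a non-zero polynomial of degree $N$ in the random coefficients. It vanishes with probability at most $N/|\Omega|\le1/(4n)$. ∎

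**Corollary 5.4.** For rational weights with numerators and denominators of at most $\ell$ bits, equivalence can be tested with bounded one-sided error in $\tilde O((m+n)\ell+n^\omega)$ bit operations on a random access machine.

*Proof.* Let $f$ be the difference of the two functions, and let $D$ be the product of the denominators of all non-zero weights. If $f\ne0$, then $f(u)\ne0$ for a word with $|u|<n$, because $\alpha\mathcal A=\alpha\mathcal S_0^{n-1}$. The number $Z=D^{|u|+2}f(u)$ is then a non-zero integer of bit length polynomial in $n$, $m$ and $\ell$.

Draw a random prime $p$ between $X$ and $2X$, where $X\ge300n^5$ is a sufficiently large polynomial in these parameters. Draw again if $p$ divides a denominator. The probability that $p$ divides $Z$ is at most $1/20$. Now apply Theorem 5.3 modulo $p$. ∎

The corollary covers probabilistic automata and hidden Markov models. It also covers equivalence and universality of unambiguous automata, whose 0–1 matrices compute the characteristic function of the accepted language.

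Finally, we show that the exponent in Theorem 5.2 cannot be lowered without computing ranks of dense matrices faster than by matrix multiplication.

**Proposition 5.5.** From $X\in F^{n\times n}$ one can construct, in $O(n^2)$ steps, an automaton with $3n$ states and three letters whose minimal equivalent has $2n+\operatorname{rank}X$ states.

*Proof.* The states are $p_i,s_i,q_i$ for $0\le i<n$, with initial state $p_0$ and final state $q_0$. The transitions of weight 1 are
$$p_i\xrightarrow{a}p_{i+1},\qquad q_{i+1}\xrightarrow{a}q_i,\qquad p_i\xrightarrow{b}s_i,\qquad p_{n-1}\xrightarrow{c}q_0,\qquad p_0\xrightarrow{c}q_{n-1},$$
for all indices in range. In addition, $s_i\xrightarrow{b}q_j$ has weight $X_{ij}$.

The words $a^i$, $a^ib$ and $ca^i$ produce all unit vectors from $\alpha$. Hence the Hankel rank is the dimension of the span of the functions computed from the individual states. State $q_j$ computes the indicator of $a^j$. State $s_i$ computes the function with value $X_{ij}$ at $ba^j$ and zero elsewhere. State $p_i$ is the only state with a non-zero value at $a^{n-1-i}c$. These three groups contribute $n$, $\operatorname{rank}X$ and $n$ dimensions, respectively. ∎

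## 6. Forward spaces for large alphabets

The term $\sigma n^\omega$ in Lemma 5.1 arises from computing $V\mathcal S_0$ letter by letter. At most $n$ letters can contribute a new vector. We skip the others by a random test, and maintain the test vector by recursive elimination, in the manner of Storjohann and Yang [SY15].

Let $\mu\ge n$ be an upper bound on the number of non-zero entries of each $M_a$.

**Lemma 6.1.** Given a basis of $V\subseteq F^{1\times n}$, one can compute in $O(m+n\mu+n^\omega)$ operations a basis of a subspace of $V\mathcal S_0$. This subspace equals $V\mathcal S_0$ with probability at least $1-2n/|\Omega|$.

*Proof.* Treat $I$ as an additional letter, and keep a pointer into the list of letters. With one matrix product, compute $n$ independent random combinations $v_1,\dots,v_n$ of the basis of $V$. Also draw random columns $z_1,\dots,z_n\in\Omega^n$.

The algorithm finds row vectors $y_1,y_2,\dots$ in stages. Let $Y_i$ be the matrix with rows $y_1,\dots,y_i$, and $Z_i$ the matrix with columns $z_1,\dots,z_i$. We maintain that $Y_iZ_i$ is invertible. Then
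$$\Pi_i=I-Z_i(Y_iZ_i)^{-1}Y_i$$
is the projection onto $\ker Y_i$ along the span of $z_1,\dots,z_i$. We put $\Pi_0=I$.

In stage $i$, let $h_i=\Pi_{i-1}z_i$. Advance the pointer as long as the current letter $a$ satisfies $v_iM_ah_i=0$. If the list is exhausted, stop. Otherwise put $y_i=v_iM_a$, and leave the pointer at $a$. The number $y_ih_i\ne0$ is the Schur complement of $Y_{i-1}Z_{i-1}$ in $Y_iZ_i$, so $Y_iZ_i$ is invertible. After stage $n$ the algorithm stops in any case, having found the whole space.

*Correctness.* The stages before $i$ do not depend on $v_i$ and $z_i$. Conditionally on these stages, $v_iM_a\Pi_{i-1}z_i$ is a bilinear polynomial in fresh random numbers. It is identically zero iff $VM_a$ is contained in the row space of $Y_{i-1}$.

Consider the first letter, from the pointer onwards, whose polynomial is non-zero. Stage $i$ passes this letter with probability at most $2/|\Omega|$. If that happens in no stage, then $VM_a$ lies in the output space for every letter that has been passed. So the output spans $V\mathcal S_0$.

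*Cost.* A test takes time linear in the number of non-zero entries of $M_a$. Each letter is passed at most once, and at most $n$ tests have a non-zero outcome. The tests thus cost $O(m+n\mu)$.

We obtain the $h_i$ by recursion on intervals of stages. The call for stages $i+1,\dots,i+t$ receives the columns $\Pi_iz_j$ for these stages. If $t=1$, it performs the stage. Otherwise it splits the columns into a first half $Z'$, with $t'$ columns, and a second half $Z''$. It runs the first half, which finds $t'$ rows forming a matrix $Y$, unless the algorithm stops. It then runs the second half with
$$Z''-Z'(YZ')^{-1}YZ''.$$
Here $YZ'$ is invertible, being the Schur complement of $Y_iZ_i$ in $Y_{i+t'}Z_{i+t'}$. The displayed columns lie in $\ker Y_{i+t'}$. They differ from the corresponding $z_j$ by combinations of $z_1,\dots,z_{i+t'}$. So they are the required columns $\Pi_{i+t'}z_j$.

A call costs $O(nt^{\omega-1})$ apart from its recursive calls. Since $\omega>2$, the sum over the recursion is $O(n^\omega)$. ∎

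**Theorem 6.2.** In $O(m\log^2n+n\mu\log n+n^\omega\log^3n)$ operations one can compute a subspace of the forward space that equals the forward space with probability at least $1-1/(2n)$.

*Proof.* Follow the iteration (1), and compute the term $V_i\mathcal S_0$ by Lemma 6.1. The $N$ applications of the lemma fail with total probability at most $2nN/|\Omega|\le1/(4n)$. Theorem 4.5 contributes another $1/(4n)$. ∎

## 7. Synchronising automata

A complete deterministic automaton with state set $Q$ is *synchronising* iff some word maps all states to the same state. We represent its letters by 0–1 matrices $M_a$, so that $m=\sigma n$ and $\mu=n$.

Every state can be driven into a terminal strongly connected component. Hence the automaton is synchronising iff it has exactly one such component and this component is synchronising. After linear-time preprocessing we may therefore assume that the automaton is strongly connected.

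Let $L=\sigma I-\sum_aM_a$. By the matrix-tree theorem, all rows of the adjugate of $L$ equal one vector $w$, where $w_x$ is the number of spanning trees directed towards $x$. Thus $wL=0$ and $1\le w_x\le\sigma^{n-1}$. For $C\subseteq Q$ we write $w(C)=\sum_{x\in C}w_x$, and $\mathbf 1_C$ for the characteristic column vector of $C$.

The following criterion is due to Berlinkov and Szykuła [BS16], and the weight argument goes back to Friedman [Fri90]. We give the proof because we need it modulo a prime.

**Lemma 7.1.** Let $p$ be a prime, and let $W$ be the span over $\mathbb F_p$ of the vectors $wM_u$.

(a) If the automaton is not synchronising, then $\dim W<n$.

(b) If it is synchronising and $p\nmid w(Q)$, then $\dim W=n$.

*Proof.* (a) Among all preimages of single states under words, choose a set $C$ of maximal weight. Then $\emptyset\ne C\ne Q$. For every word $u$, the number $wM_u\mathbf 1_C$ is the weight of another such preimage, so it is at most $w(C)$. From $wL=0$ we get
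$$\sum_awM_{au}\mathbf 1_C=\sigma\,wM_u\mathbf 1_C.$$
By induction on $|u|$ it follows that $wM_u\mathbf 1_C=w(C)$ for all $u$. Also $wM_u\mathbf 1_Q=w(Q)$. Hence all $wM_u$ are orthogonal to the non-zero integer vector $w(Q)\mathbf 1_C-w(C)\mathbf 1_Q$. Their rank is below $n$ over $\mathbb Q$, and therefore also over $\mathbb F_p$.

(b) By strong connectivity, for each state $y$ there is a word $u$ that maps all states to $y$. Then $wM_u$ is $w(Q)$ times the unit vector of $y$. ∎

**Theorem 7.2.** Whether a complete deterministic automaton with $n$ states and $\sigma$ letters is synchronising can be decided in time $\tilde O(\sigma n+n^\omega)$ with bounded error. A positive answer is always correct.

*Proof.* Draw a random prime $p$ between $X$ and $2X$, where $X\ge300n^5$ is a sufficiently large polynomial in $n$ and $\sigma$. Since $w(Q)\le n\sigma^{n-1}$, the probability that $p$ divides $w(Q)$ is at most $1/20$.

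Compute the left kernel of $L$ over $\mathbb F_p$, and answer negatively unless it has dimension 1. If it has dimension 1, then the adjugate of $L$ is non-zero modulo $p$, so the kernel is spanned by $w$. Apply Theorem 6.2 with a non-zero kernel vector as $\alpha$, and answer positively iff the result has dimension $n$.

A positive answer is correct by Lemma 7.1(a). Suppose that the automaton is synchronising and $p\nmid w(Q)$. Then $w$ is non-zero modulo $p$, so the kernel has dimension 1. By Lemma 7.1(b) and Theorem 6.2, the answer is positive with probability at least $1-1/(2n)$. ∎

## 8. Conclusion

Over a fixed alphabet, weighted automata can be minimised and compared within logarithmic factors of the cost of matrix multiplication. For minimisation, any smaller exponent would carry over to matrix rank. The long chain of rounds in the classical procedure is a property of the given generators, and it disappears after adding $O(\log^2n)$ others.

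Several questions are left open. Our algorithms are randomised, and we do not know a deterministic subcubic one. They work with linear combinations of words, so they do not return a word that distinguishes two inequivalent automata. The shortcuts are dense matrices, and consequently Theorem 5.3 does not improve on $O(nm)$ for very sparse automata. For the same reason, subquadratic recognition of synchronising automata over a fixed alphabet remains open.
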